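\documentclass[runningheads]{llncs}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\SE}{\Sigma_2^{\mathrm{EXP}}}
\newcommand{\SP}{\Sigma_2^{\mathrm{P}}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\sz}[1]{\lVert #1 \rVert}
\newcommand{\len}{\mathrm{len}}

\begin{document}

\title{The Complexity of Unifying Deterministic Higher-Order Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Complexity of Unifying Deterministic Higher-Order Patterns}
\institute{}
\maketitle

\begin{abstract}
We determine the complexity of unification of deterministic higher-order
patterns, an extension of Miller's patterns in which free variables may
take compound arguments. Unifiability is complete for
$\SE = \mathrm{NEXPTIME}^{\mathrm{NP}}$, the second level of the weak
exponential hierarchy. The upper bound holds at all orders, and so it also
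answers the decidability question of Niederhauser and Middeldorp. The lower
bound holds for second-order problems with two bound variables over a fixed
signature which meet every condition of functions-as-constructors
unification except its global restriction. The least depth of a unifier is
doubly exponential in the worst case.
\end{abstract}

\section{Introduction}

Higher-order unification is the problem of finding a substitution under
which two simply-typed $\lambda$-terms become $\beta\eta$-equal. It is
undecidable at order two \cite{G81}, even if the arguments of all free
variables are ground \cite{LV00}, so applications rely on fragments. The
standard one is due to Miller \cite{M91}: free variables are applied to
distinct bound variables only. Such patterns can be unified in linear time
\cite{Q93}.

Two extensions admit compound arguments. The deterministic higher-order
patterns (DHPs) of Yokoyama et al.~\cite{YHT04} impose a local restriction
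on each argument list, which makes matching deterministic. Libal and
Miller's functions-as-constructors unification (FCU) \cite{LM22} also
imposes a global restriction, which relates all argument lists of a problem
and guarantees most general unifiers. Niederhauser and Middeldorp
\cite{NM26} recently gave a sound and complete unification procedure for
DHPs. It need not terminate, and they leave open whether unifiability is
decidable.

This paper determines the cost of giving up the global restriction. Two
effects are responsible for it. The first is that a variable which occurs on
both sides of an equation can iterate a substitution.

\begin{example}
\label{exa:iterate}
Consider
$\lambda x,y.M\,(\m{g}\,x)\,(\m{f}\,x\,y) \approx
\lambda x,y.\m{f}\,(Y\,x\,y)\,(M\,x\,y)$.
For every $k \geq 0$ there is a unifier with
$Y \mapsto \lambda x,y.\m{g}^k\,x$. It maps $M$ to the list
$\lambda x,y.\m{f}\,(\m{g}^{k-1}\,x)\,(\cdots(\m{f}\,x\,y)\cdots)$ of the
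earlier iterates.
\end{example}

The second effect is that one occurrence of a substitution can be used many
times, by applying it to a tuple.

\begin{example}
\label{exa:double}
Omitting the prefix $\lambda x$, consider
\[
B\,x \approx A\,(\m{g}\,x) \qquad
A\,x \approx \m{p}\,(A'\,x)\,(Z\,x) \qquad
B\,x \approx \m{p}\,(Z\,x)\,(B'\,x)
\]
These equations imply $Z\,x = A'\,(\m{g}\,x)$ and $B'\,x = Z\,(\m{g}\,x)$,
hence $B'\,x = A'\,(\m{g}^2\,x)$. Repeating the construction $m$ times
expresses the substitution of $\m{g}^{2^m}x$ for $x$.
\end{example}

Our main result is that unifiability of DHPs is $\SE$-complete
(Theorems~\ref{thm:upper} and~\ref{thm:lower}). In particular, it is
provably not in NP. This sets DHPs apart from other infinitary fragments,
even from those with nested free variables: monadic second-order unification
is NP-complete \cite{LSV08} and context unification is in PSPACE \cite{J14}.

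Both bounds rest on one observation. The two argument lists of $M$ in
Example~\ref{exa:iterate} define an isomorphism between two finitely
generated algebras of trees. DHP unification amounts to asking whether
orbits of such partial isomorphisms meet. We show that this question is
$\SP$-complete, and the effect of Example~\ref{exa:double} adds exactly one
exponential.

Several ingredients come from earlier work. The composition of partial
isomorphisms is the flex-flex rule of \cite{NM26} in another form. Our
simplification rules follow first-order and nominal unification on graphs
\cite{CF08}. Recording a computation in a list, as in
Example~\ref{exa:iterate}, goes back to \cite{G81,LV00}. Over unary symbols,
partial isomorphisms are the prefix replacements known from Thompson's
groups. These simulate circuits \cite{B06} and have a PSPACE-complete
compressed word problem \cite{BFLW20}. Subset sums were used to prove
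hardness at the second level of the polynomial hierarchy for integer
expressions \cite{S76} and unary pushdown automata \cite{CM14}.

After the preliminaries in Section~\ref{sec:prelim}, we introduce partial
isomorphisms in Section~\ref{sec:iso}. Sections~\ref{sec:simp}
and~\ref{sec:orbits} reduce unification to a problem about orbits, which is
solved in Section~\ref{sec:upper}. Section~\ref{sec:lower} contains the
lower bound and Section~\ref{sec:conclusion} concludes. Two encodings are
verified in the appendix.

\section{Preliminaries}
\label{sec:prelim}

As in \cite{NM26}, \emph{terms} are simply-typed $\lambda$-terms in
$\beta\eta$-long normal form, taken modulo $\alpha$-renaming and written
$\vec{x}.h(s_1,\dots,s_m)$. The \emph{depth} of this term is $0$ if $m = 0$,
and otherwise one more than the largest depth of an $s_i$. We write
$w{\uparrow}$ for the $\eta$-expansion of a variable $w$. Applying a
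substitution includes normalization, and unifiers may contain free
variables.

\begin{definition}[adapted from \cite{NM26,YHT04}]
\label{def:dhp}
A term is \emph{expanded} if it has the form
$\vec{w}.h(\vec{t},\vec{w}{\uparrow})$ where the variables $\vec{w}$ are not
free in $h$ or $\vec{t}$. The partial application $h(\vec{t})$ is its
\emph{stem}. A term is a \emph{DHP} if each of its subterms
$F(s_1,\dots,s_m)$ headed by a free variable satisfies the following:
\begin{enumerate}[(i)]
\item
every $s_i$ has a free variable, and all its free variables are bound
further up in the term,
\item
every $s_i$ is expanded,
\item
if $i \neq j$ and $s_j$ has the stem $h(\vec{t})$, then $s_i$ contains no
application $h(\vec{t},\vec{r})$.
\end{enumerate}
\end{definition}

\emph{DHP unifiability} is the question whether a finite set of equations
between DHPs has a unifier. The input includes the types of all symbols and
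variables.

The class $\SP$ consists of the languages accepted in polynomial time by an
alternating machine which first makes existential and then universal
choices. Allowing time $2^{\mathrm{poly}(n)}$ gives
$\SE = \mathrm{NEXPTIME}^{\mathrm{NP}}$. We use three known facts.
\begin{enumerate}[(F1)]
\item
Given a 3-CNF formula $\Phi(\vec{p},\vec{q})$, it is $\SP$-complete under
logspace reductions to decide whether some assignment to $\vec{p}$ has no
satisfying extension \cite{S76,W76}.
\item
If $A \subseteq \{0,1\}^*$ is in PSPACE, then a quantified Boolean formula
(QBF) with $l$ free variables which defines $A \cap \{0,1\}^l$ can be
computed in time polynomial in $l$. This is what the proof of
PSPACE-hardness of QBF shows \cite{SM73,S76}.
\item
Consider $p$ linear equations in $q$ unknowns whose coefficients and
right-hand sides are integers of absolute value at most $a$. Every
componentwise minimal solution in $\mathbb{N}^q$ has entries at most
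$(1+(q+1)a)^p$ \cite{P91}.
\end{enumerate}

\section{Partial Isomorphisms}
\label{sec:iso}

We work with finite \emph{trees} built from \emph{symbols} of arity at most
two and from \emph{names}. Names label leaves and are not symbols. There are
infinitely many names and nullary symbols. Positions are words over
$\{1,2\}$, and $t|_q$ is the subtree of $t$ at $q$. For an infinite word
$\xi$, let $\len(t,\xi)$ be the length of the longest prefix of $\xi$ which
is a position of $t$. Trees are stored with maximal sharing. The \emph{size}
$\sz{t}$ is the number of distinct subtrees of $t$, which exceeds the height
of $t$.

Some unary symbols are \emph{binders}, and some nullary symbols are
de Bruijn \emph{indices} $\underline{0},\underline{1},\dots$ An occurrence
of $\underline{i}$ \emph{dangles} if there are at most $i$ binders above it.
A tree without dangling indices is \emph{scoped}. For a binder $\lambda$, a
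name $z$ and a scoped tree $s$, we write $\lambda z.s$ for $\lambda(s')$,
where $s'$ results from $s$ by replacing each $z$ below $i$ binders with
$\underline{i}$. Every scoped tree with root $\lambda$ which does not
contain $z$ equals $\lambda z.s$ for a unique scoped $s$.

\begin{definition}
Let $R$ be a finite set of pairs of scoped trees. We denote by $\gen{R}$ the
least relation which contains $R$, and which contains
$(f(\vec{s}),f(\vec{t}))$ for a symbol $f$ whenever it contains all
$(s_i,t_i)$. If $\rho = \gen{R}$ is an injective partial function, it is a
\emph{partial isomorphism}. A pair in $\rho$ \emph{splits} if it has the
form $(f(\vec{s}),f(\vec{t}))$ with $(s_i,t_i) \in \rho$ for all $i$. The
other pairs in $\rho$ are its \emph{rules}. The \emph{size} $\sz{\rho}$ is
the number of distinct subtrees of the sides of its rules.
\end{definition}

The rules belong to $R$ and generate $\rho$. Every name in a pair of $\rho$
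occurs in a rule, and $\rho$ fixes all trees without names. We write
$\rho'\rho$ for the composition which applies $\rho$ first, and $\iota_t$
for the identity on trees whose names all occur in $t$. A list of scoped
trees is \emph{separated} if each entry contains a name and no entry is a
subtree of another one.

\begin{lemma}
\label{lem:separated}
If $a_1,\dots,a_m$ and $b_1,\dots,b_m$ are separated, then the pairs
$(a_i,b_i)$ generate a partial isomorphism. It consists of the pairs
$(h[\vec{a}],h[\vec{b}])$ where $h$ is a tree over names $y_1,\dots,y_m$ and
$h[\vec{a}]$ has $a_i$ in place of $y_i$.
\end{lemma}

\begin{proof}
The second claim is immediate, so it suffices to show that
$h[\vec{a}] = h'[\vec{a}]$ implies $h = h'$. If both roots are symbols, we
use induction. If $h = y_i$, then $h'$ contains some $y_j$ because $a_i$
contains a name. So $a_j$ is a subtree of $a_i$, which forces $j = i$ and
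$h' = y_i$. \qed
\end{proof}

\begin{example}
Let $\phi$ have the rules $(x,\m{g}(x))$ and $(y,\m{f}(x,y))$. The equation
of Example~\ref{exa:iterate} says $\phi(M) = \m{f}(Y,M)$.
\end{example}

\begin{lemma}
\label{lem:basic}
Let $\rho$ and $\rho'$ be partial isomorphisms.
\begin{enumerate}[(i)]
\item
Also $\rho^{-1}$ and $\rho'\rho$ are partial isomorphisms. The latter is
generated by those pairs $(a,\rho'(b))$ and $(\rho^{-1}(a'),b')$ which are
defined, for rules $(a,b)$ of $\rho$ and $(a',b')$ of $\rho'$.
\item
We have $\sz{\rho(t)} \leq \sz{\rho} + \sz{t}$ and
$\sz{\rho'\rho} \leq 2(\sz{\rho} + \sz{\rho'})$. Both operations take
polynomial time and introduce no new symbols.
\item
The left side of a rule of $\rho$ is a name or has a child outside the
domain of $\rho$.
\item
Let $\rho(s) = t$. Then $s$ is scoped if and only if $t$ is, and
$|\len(s,\xi) - \len(t,\xi)| \leq \sz{\rho}$ for all $\xi$. If $s|_q$ has
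height at least $\sz{\rho}$, then $(s|_q,t|_q)$ is a splitting pair of
$\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two related trees consist of a common context of symbols with rules in its
holes. The sides of rules are scoped and have height less than $\sz{\rho}$.
This gives (iv). For (i), note that $\rho'\rho$ is injective and closed
under symbols. If $(s,\rho(s))$ and $(\rho(s),\rho'\rho(s))$ both split,
then so does $(s,\rho'\rho(s))$. Hence every pair which does not split is
among the listed ones. For (ii), images are computed bottom-up, and every
subtree of $\rho(t)$ is the image of a subtree of $t$ or a subtree of the
right side of a rule. The same argument bounds the number of subtrees on
either side of the pairs in (i) by $\sz{\rho} + \sz{\rho'}$. Finally, if all
children of $f(\vec{s})$ are in the domain, then the unique pair with left
side $f(\vec{s})$ splits. This proves (iii). \qed
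\end{proof}

A \emph{constructor} $C$ is a binary symbol $f$ or an expression
$\lambda z$. We write $C[\vec{s}]$ for $f(s_1,s_2)$ or $\lambda z.s_1$,
respectively. If $z$ does not occur in the rules of $\rho$, then $\rho^z$ is
generated by these rules and $(z,z)$. It treats $z$ like a fresh nullary
symbol and is therefore a partial isomorphism. Let $\rho^C$ be $\rho$ if $C$
is a symbol and $\rho^z$ if $C = \lambda z$.

\begin{lemma}
\label{lem:binder}
Let $\vec{s}$ and $\vec{t}$ be scoped, and let the name bound by $C$, if
any, be fresh for $\rho$. Then $(C[\vec{s}],C[\vec{t}])$ is a splitting pair
of $\rho$ if and only if $\rho^C(s_i) = t_i$ for all $i$.
\end{lemma}

\begin{proof}
Only $C = \lambda z$ needs an argument. The rules of $\rho$ contain neither
$z$ nor dangling indices. So the occurrences of $z$ in a pair of $\rho^z$,
and the dangling indices in a pair of $\rho$, lie outside these rules. They
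are at the same positions of both trees, below the same binders. Hence they
can be exchanged for each other. \qed
\end{proof}

\section{Simplification}
\label{sec:simp}

We first restate unification in terms of partial isomorphisms.

\begin{definition}
An \emph{atom} is a scoped tree or an expression $\rho(X)$, where $\rho$ is
a partial isomorphism and $X$ an \emph{unknown}. A \emph{system} consists of
\emph{links} $e \approx e'$ between atoms and of \emph{definitions}
$X \approx C[\vec{e}]$ with atoms $\vec{e}$, at most one for each unknown. A
\emph{solution} assigns scoped trees to the unknowns such that all atoms are
defined and all equations hold. A system is \emph{reduced} if each of its
unknowns occurs in an atom of some definition.
\end{definition}

In a definition $X \approx \lambda z.\rho(Y)$ we can rename $z$, by renaming
it in the right sides of the rules of $\rho$. The same holds if the body is
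a tree. So we always choose bound names as fresh as Lemma~\ref{lem:binder}
requires. Applying a partial isomorphism to an atom yields an atom, by
evaluation or composition.

The next lemma holds because substituting an expanded term for a variable
merely replaces a leaf by the stem. It is proved in
Appendix~\ref{app:translate}.

\begin{lemma}
\label{lem:translate}
From a set $E$ of equations between DHPs one can compute in polynomial time
a system which is solvable if and only if $E$ is unifiable. A solution of
height at most $H$ yields a unifier of depth at most $H$.
\end{lemma}

Fix this initial system. Let $n$ bound its length and exceed all its
indices. A tree is \emph{admissible} if all its symbols occur in the initial
system, and a partial isomorphism is admissible if the sides of its rules
are. At any stage, $N \geq 1$ denotes the maximal size of a tree or partial
isomorphism in the current system.

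A link $\rho(X) \approx \rho'(Y)$ says $\gamma(X) = Y$ for
$\gamma = \rho'^{-1}\rho$, where $\sz{\gamma} \leq 4N$. If $X$ and $Y$ have
definitions $X \approx C[\vec{e}]$ and $Y \approx C[\vec{e}\,']$, its
\emph{child links} are the links $\gamma^C(e_i) \approx e_i'$. By
Lemma~\ref{lem:binder}, they say that $(C[\vec{e}],C[\vec{e}\,'])$ is a
splitting pair of $\gamma$.

\begin{definition}
The following inference rules transform systems. A step fails if it applies
a partial isomorphism to a tree outside its domain, or if two root symbols
which it requires to be equal differ.
\begin{description}
\item[\textup{[ins]}]
Choose an unknown $X$ and an admissible scoped tree $t$ with
$\sz{t} \leq 4N$. Replace every atom $\rho(X)$ by $\rho(t)$. If there is a
definition $X \approx C[\vec{e}]$, write $t = C[\vec{t}]$ and replace the
definition by the links $t_i \approx e_i$.
\item[\textup{[mrg]}]
Choose a link $\rho(X) \approx \rho'(Y)$ with $X \neq Y$, oriented such that
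$X$ has a definition if $Y$ has one. If both have one, add the child links
and remove the definition of $Y$. Then replace every atom $\sigma(Y)$, also
in the chosen link, by $(\sigma\gamma)(X)$.
\item[\textup{[del]}]
Choose an unknown $X$ which occurs in no atom of a definition and only in
links of the form $\rho(X) \approx \rho'(X)$. If there is a definition
$X \approx C[\vec{e}]$, add the child links of all these links as well as
the links $e_i \approx e_i$. Remove all equations which contain $X$.
\end{description}
\end{definition}

\begin{lemma}
\label{lem:simp}
\begin{enumerate}[(i)]
\item
If the result of a step has a solution of height at most $H$, then the
system before the step has one of height at most $H + 4N$.
\item
A solvable system which is not reduced admits a step with a solvable result.
\item
Every derivation has at most $n$ steps. All its systems are admissible and
have length $n^{O(n)}$.
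\end{enumerate}
\end{lemma}

\begin{proof}
(i) We extend a solution to the eliminated unknown. For [ins], take $X = t$.
For [mrg], the transformed link makes $\gamma(X)$ defined, and we take
$Y = \gamma(X)$. A removed definition of $Y$ follows from that of $X$ and
the child links. For [del], take $X = C[\vec{e}]$ if $X$ had a definition.
The child links then give $\gamma(X) = X$ for every removed link. If $X$ had
no definition, take a nullary symbol which is not an index.

(ii) Let $\theta$ be a solution. If some $\theta(X)$ is admissible and has
size at most $4N$, we use [ins] with this tree. Otherwise there is no link
$\rho(X) \approx t$, by Lemma~\ref{lem:basic}(ii). Moreover, for a link
$\rho(X) \approx \rho'(Y)$ the pair $(\theta(X),\theta(Y))$ cannot be a rule
of $\gamma$. So it splits, and if both unknowns have definitions, then the
child links exist and $\theta$ satisfies them. If some link has $X \neq Y$,
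we use [mrg]. If not, [del] applies because the system is not reduced. In
each case $\theta$ solves the result.

(iii) Every step eliminates an unknown and at most triples the number of
equations. By Lemma~\ref{lem:basic}(ii), it preserves admissibility, and its
compositions and evaluations multiply $N$ by a constant. It remains to
consider writing an admissible $t$ as $\lambda z.t_1$. Each subtree of $t_1$
is obtained from a subtree of $t$ by replacing the indices which point to
the root of $t$. The result depends only on that subtree and the number of
binders above it, and nothing is replaced if this number exceeds $n$. Hence
$\sz{t_1} \leq (n+1)\sz{t}$. \qed
\end{proof}

\section{Orbits}
\label{sec:orbits}

In a reduced system every unknown lies on or below a cycle of definitions.
We show that this determines its value up to finitely many choices and one
natural number.

\begin{definition}
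A \emph{description} $D = (\psi,\phi,u)$ consists of two partial
isomorphisms and a scoped tree. Its size is the maximum of their sizes, and
its \emph{values} are the trees $D(k) = \psi(\phi^k(u))$ which are defined.
An \emph{orbit system} is a finite set of constraints $D(k_i) = D'(k_j)$ on
\emph{counters} $k_1,k_2,\dots$ ranging over $\mathbb{N}$. A constraint
holds if both sides are defined and equal.
\end{definition}

A scoped tree $t$ is the only value of $(\iota_t,\iota_t,t)$. For
$D = (\psi,\phi,C[\vec{u}])$ let $D_i = (\psi^C,\phi^C,u_i)$. By
Lemma~\ref{lem:binder},
\begin{equation}
\label{eq:children}
D(k) = C[\vec{t}\,] \quad\text{whenever $D_i(k) = t_i$ for all $i$.}
\end{equation}
The converse holds after a change of description.

\begin{lemma}
\label{lem:split}
If $C[\vec{t}\,]$ is a value of an admissible description, then there are an
admissible description $D = (\psi,\phi,C[\vec{u}])$ of no greater size and a
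number $k$ such that $D_i(k) = t_i$ for all $i$.
\end{lemma}

\begin{proof}
Consider the sequence $u, \phi(u), \dots, \phi^k(u), \psi(\phi^k(u))$ which
ends in $t = C[\vec{t}\,]$. If its last step is a rule of $\psi$, we use
$(\iota_t,\iota_t,t)$. Otherwise we restart the sequence at the right side
of the last step which is a rule of $\phi$, if there is one. All remaining
steps split, and Lemma~\ref{lem:binder} applies to each of them. \qed
\end{proof}

\begin{lemma}
\label{lem:cycle}
Let $\theta$ solve a reduced system derived from the initial one. Every
$\theta(X)$ is a value of an admissible description of size $n^{O(n)}$.
\end{lemma}

\begin{proof}
Draw an edge from $X$ to $Y$ if an atom $\rho(Y)$ occurs in the definition
of $X$. By Lemma~\ref{lem:split} and composition with $\rho^{-1}$, a
description of $\theta(X)$ of size $s$ gives one of $\theta(Y)$ of size
$O(ns + N)$. Every unknown has an incoming edge and is thus reachable from a
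simple cycle. So it suffices to treat one unknown on each simple cycle
$X_0, X_1, \dots, X_l = X_0$.

Let $t_j = \theta(X_j)$. Let the definition of $X_j$ have the constructor
$C_j$ and the atom $\rho_j(X_{j+1})$ as its argument number $i_j$. Put
$p_j = i_0 \cdots i_{j-1}$ and
\[
\gamma_0 = \iota_{t_0} \qquad\qquad \gamma_{j+1} = \gamma_j^{C_j}\rho_j
\]
Since $t_0$ is in the domain of $\rho_{l-1}$, it has at most $N$ names.
Hence all $\gamma_j$ have size $2^{O(n)}N$. If some $t_j$ is the left side
of a rule of $\gamma_j$, we are done. Otherwise Lemma~\ref{lem:binder} shows
by induction on $j$ that $\gamma_j(t_j)$ is $t_0|_{p_j}$ with its dangling
indices replaced by names.

Let $t = t_0$, $p = p_l$, $s = \gamma_l(t)$ and $\phi = \gamma_l^{-1}$. Then
$\phi(s) = t$ and $\len(t,p^\omega) = \len(s,p^\omega) + |p|$. We follow
$p^\omega$ in $s$ and $t$ as long as the pair of subtrees splits. The two
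lengths differ, so we arrive at a rule of $\phi$, at a position $q = p^kp_j$
with $j < l$. Let $u = t|_q$ be its right side.

For every prefix $q'$ of $q$ we have $\phi(s|_{q'}) = t|_{q'}$. If
$t|_{pq'}$ is scoped, it equals $s|_{q'}$, and therefore
$t|_{q'} = \phi(t|_{pq'})$ is scoped as well. Starting from the scoped tree
$u$ and using this $k$ times, we find that $t|_{p_j} = \phi^k(u)$ is scoped.
So this tree equals $\gamma_j(t_j)$, and $t_j$ is a value of
$(\gamma_j^{-1},\phi,u)$. \qed
\end{proof}

\begin{lemma}
\label{lem:reduction}
There is a nondeterministic exponential-time algorithm which, given a set
$E$ of equations between DHPs, fails or outputs an orbit system, such that
$E$ is unifiable if and only if some output is solvable.
\end{lemma}

\begin{proof}
We translate $E$ by Lemma~\ref{lem:translate} and guess a derivation to a
reduced system. For each remaining unknown $X$ we introduce a counter $k_X$
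and guess a description $D_X$ within the bound of Lemma~\ref{lem:cycle}. If
$X$ has a definition with constructor $C$, the tree of $D_X$ must have the
form $C[\vec{u}]$. We guess $D_X$ by guessing the choices made in the proofs
of Lemmata~\ref{lem:split} and~\ref{lem:cycle}, so its first two components
are partial isomorphisms by construction.

Each atom $e$ now yields an expression $\mathrm{val}(e)$ of the form $D(k)$.
For $e = \rho(X)$ we compose the first component of $D_X$ with $\rho$ and
use $k_X$. For a tree we use its constant description and a new counter. We
output $\mathrm{val}(e) = \mathrm{val}(e')$ for each link $e \approx e'$,
and $(D_X)_i(k_X) = \mathrm{val}(e_i)$ for each definition
$X \approx C[\vec{e}]$ and each $i$.

If the output is satisfied, then all $D_X(k_X)$ are defined, because every
unknown occurs in an atom. By \eqref{eq:children} they solve the reduced
system. Conversely, Lemmata~\ref{lem:split} and~\ref{lem:cycle} turn any
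solution of the reduced system into a guess with a solvable output. The
claim follows from Lemma~\ref{lem:simp}. \qed
\end{proof}

\section{Upper Bound}
\label{sec:upper}

It remains to solve orbit systems in $\SP$. From now on, binders and indices
are ordinary symbols. Putting $\rho = \psi'^{-1}\psi$, a constraint takes
the form
\begin{equation}
\label{eq:constraint}
(\phi^k(u),\phi'^{k'}(u')) \in \rho
\end{equation}
The relevant values of $k$ are exponential, so we need access to $\phi^k(u)$
without constructing it. Let $S$ be the set of subtrees of $u$ and of the
sides of the rules of $\phi$. Let $\bot$ be a fresh name.

\begin{definition}
A \emph{table} assigns to each $v \in S$ a \emph{duration}
$r(v) \in \{1,2,\dots\} \cup \{\infty\}$ and, if it is finite, a
\emph{successor} $v^+ \in S$. It defines the trees
\[
T(v,k) = \begin{cases}
T(v^+,k-r(v)) & \text{if $k \geq r(v)$} \\
f(T(v_1,k),\dots,T(v_m,k)) & \text{if $k < r(v)$ and $v = f(v_1,\dots,v_m)$} \\
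v & \text{if $k = 0$ and $v$ is a name} \\
\bot & \text{otherwise}
\end{cases}
\]
The first case is called a \emph{jump}. The table is \emph{sound} if
$(T(v,r(v)-1),v^+) \in \phi$ whenever $r(v)$ is finite. In the
\emph{canonical} table, $r(v)$ is the least $k \geq 1$ such that
$(\phi^{k-1}(v),\phi^k(v))$ is a rule, or $\infty$ if there is none, and
$v^+ = \phi^{r(v)}(v)$.
\end{definition}

\begin{lemma}
\label{lem:table}
\begin{enumerate}[(i)]
\item
For a sound table, $\phi^k(v) = T(v,k)$ whenever $\bot$ does not occur in
$T(v,k)$.
\item
For the canonical table, $\phi^k(v) = T(v,k)$ whenever $\phi^k(v)$ is
defined. This table is sound, and its finite durations are at most
$2^{|S|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both equalities are shown by induction on $k$ and then on $v$. In (i), if
$k \geq r(v)$, soundness and the induction hypothesis give
$\phi^{r(v)}(v) = v^+$, and we apply the induction hypothesis again. If
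$k < r(v)$, we use that $\phi$ is closed under symbols. In (ii), the case of
a jump is clear, and if $k < r(v)$, then the first $k$ steps of the orbit of
$v$ split. Soundness of the canonical table follows.

For the bound, let $L(v)$ be the supremum of all $k$ such that $\phi^k(v)$
is defined. If $r(v) = \infty$, then $L(v)$ is $0$ for a name, and otherwise
the infimum of $L(v_i)$ over the children $v_i$ of $v$. If $r(v)$ is finite,
then $L(v) = r(v) + L(v^+)$. If moreover $r(v) > 1$, then the trees
$\phi^{r(v)-1}(v_i)$ are the children of the left side of a rule. So
$r(v) - 1 = L(v_i)$ for some $i$, by Lemma~\ref{lem:basic}(iii).

Let $0 = l_0 < l_1 < \dots < l_m$ list $0$ and the finite values of $L$ on
$S$. For $j > 0$, a smallest $v$ with $L(v) = l_j$ has a finite duration.
Hence $l_j = 1 + (r(v)-1) + L(v^+) \leq 1 + 2l_{j-1}$. Thus every finite
duration is at most $l_m + 1 \leq 2^{|S|}$. \qed
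\end{proof}

The next proof certifies long runs by the multiplicities of their
transitions, a standard device for counter automata \cite{HKOW09}.

\begin{lemma}
\label{lem:conp}
Given two tables, elements $v$ and $v'$, numbers $k$ and $k'$, and a partial
isomorphism $\rho$, with all numbers in binary, deciding
$(T(v,k),T'(v',k')) \in \rho$ is in coNP.
\end{lemma}

\begin{proof}
Let $M \geq 1$ bound $|S|$, $|S'|$ and $\sz{\rho}$. A \emph{defect} of a
pair of trees is a common position $q$ with three properties: the trees
carry the same symbol at every proper prefix of $q$, they do not carry the
same symbol at $q$, and at no prefix of $q$ is the pair of subtrees a rule
of $\rho$. Recall that names are not symbols. By induction, a pair is
outside $\rho$ if and only if it has a defect.

The label of $T(v,k)$ at a given position can be computed in polynomial
time. Indeed, after $|S|$ consecutive jumps we are on a cycle of the
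successor function and can reduce $k$ modulo its total duration. A tree
differs from a side of a rule if and only if their labels differ at a
position of length less than $M$. Hence defects of length at most $M$ have
polynomial certificates.

A \emph{configuration} $(v,k,v',k')$ stands for $(T(v,k),T'(v',k'))$. A
\emph{move} is a jump on one side. If no jump is possible and $v$ and $v'$
have the same root symbol, a move may instead pass to their $i$-th children.
No rule of $\rho$ lies $M$ or more levels above a position. So there is a
defect of length at least $M$ if and only if some reachable configuration
has a defect of length exactly $M$.

It remains to certify reachability. The \emph{type} of a configuration
records which of the tests $k \geq r(w)$ and $k' \geq r'(w')$ hold, for all
$w \in S$ and $w' \in S'$. Counters never increase, so a run consists of at
most $2M+1$ segments of constant type, joined by single moves. A segment is
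a walk in a graph on $S \times S'$ determined by its type. We give its first
and last configuration and the multiplicity of each edge, which is at most
$(k+k'+1)M$. By Euler's theorem, the existence of a walk with these data
amounts to degree conditions and connectivity. We check these, the total
change of the counters, and that both ends have the same type. Any such walk
is a run, because the counters stay between their values at the two ends.
\qed
\end{proof}

\begin{lemma}
\label{lem:small}
A solvable orbit system has a solution in which every counter has
polynomially many bits.
\end{lemma}

\begin{proof}
Call a number \emph{small} if its bit length is polynomial in the size of
the system. Fix a solution and one constraint \eqref{eq:constraint}, and let
$k$ and $k'$ be the values of its counters. We construct polynomially many
linear equations, inequalities and congruences with small coefficients. They
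hold for $(k,k')$, and every $(\bar{k},\bar{k}') \leq (k,k')$ which obeys
them satisfies the constraint. This suffices. Collect these conditions for
all constraints and turn them into equations with slack variables. A minimal
solution below the given one then solves the orbit system, and it is small
by (F3).

We use the canonical tables. By Lemma~\ref{lem:table}, the constraint is
equivalent to $(t,t') \in \rho$ for $t = T(u,k)$ and $t' = T'(u',k')$. Let
$M \geq 1$ bound $|S|$, $|S'|$ and $\sz{\rho}$. Let $K-1$ be the sum of all
finite durations in both tables, and let $P$ be the product of the total
durations of all cycles of the two successor functions. These numbers are
small. The following observations apply to both tables.

A branch of $T(v,j)$ involves at most $j$ jumps, so this tree has height at
most $(j+1)M$. The sequence $v, v^+, v^{++}, \dots$ either enters a cycle,
or it stops at an element $v^\circ$ of infinite duration after a total
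duration $d(v) < K$. In the first case $T(v,j) = T(v,j+P)$ for $j \geq K$.
In the second case $T(v,j) = T(v^\circ,j-d(v))$ for $j \geq d(v)$. Induction
on $\Delta$ yields:
\begin{equation}
\label{eq:period}
\text{$T(v,j)$ and $T(v,j+P)$ agree up to depth $\Delta$ if
$j \geq (\Delta+1)K$.}
\end{equation}

\emph{A weighted graph.}
The vertices of the graph $G$ are the pairs $(v,v')$ of elements of infinite
duration. There is an edge with label $i$ and weight $(d(v_i),d(v_i'))$ from
$(v,v')$ to $(v_i^\circ,v_i'^\circ)$ whenever the latter pair exists. If a
walk from $(v,v')$ to $(w,w')$ has label $p$ and weight $(d,d')$, then
\begin{equation}
\label{eq:walk}
T(v,j)|_p = T(w,j-d) \quad\text{for all $j \geq d$,}
\end{equation}
and likewise on the right. Both components of the weight of a cycle are
positive, since an edge with a zero component leads to a proper subtree on
that side. For each vertex on a cycle we fix one simple cycle through it.

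\emph{The frontier.}
A common position of $t$ and $t'$ is \emph{high} if both subtrees have
height greater than $KM$. There the subtrees form a splitting pair of
$\rho$, by Lemma~\ref{lem:basic}(iv). Moreover, when no further jump is
possible at a high position, both elements have infinite duration, since
$j < r(v) < \infty$ bounds the height of $T(v,j)$ by $KM$. So a high
position labels a walk in $G$ from $(u^\circ,u'^\circ)$. It is
\emph{recurrent} if this walk ends at a vertex on a cycle.

Let $U$ be the set of high positions without a recurrent prefix. Their walks
repeat no vertex. The \emph{frontier} consists of the positions outside $U$
whose proper prefixes are all in $U$. They have length at most $M^2$, and
the subtrees there are related by $\rho$. At a frontier position which is
not recurrent, one subtree has height at most $KM$, so both have height at
most $KM + M$.

Consider a recurrent frontier position $q$ with vertex $(v,v')$. Then
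$t|_q = T(v,k-c)$ and $t'|_q = T'(v',k'-c')$ where $c, c' < (M^2+1)K$. Let
the cycle fixed for this vertex have label $p$ and weight $(d,d')$. We claim
that $d'k - dk'$ is small. Put $J = \lfloor (k-c)/d \rfloor$ and
$J' = \lfloor (k'-c')/d' \rfloor$. By \eqref{eq:walk}, the subtree of $t$ at
$qp^J$ exists and has height at most $dM$. So $\len(t,qp^\omega)$ exceeds
$|q| + J|p|$ by a number between $0$ and $dM$, and similarly for $t'$. By
Lemma~\ref{lem:basic}(iv), $J - J'$ is small. Since $k - Jd$ and
$k' - J'd'$ are small too, the claim follows.

\emph{The conditions.}
Let $\Delta = M^2 + KM + M$ and $B = (\Delta+1)K$. We require
\[
\bar{k} \geq \min(k,B) \qquad \bar{k}' \geq \min(k',B) \qquad
(\bar{k},\bar{k}') \equiv (k,k') \pmod{P}
\]
For each of the at most $M^2$ vertices of recurrent frontier positions, with
cycle weight $(d,d')$, we also require
\[
\bar{k} \equiv k \pmod{d} \qquad\qquad d'\bar{k} - d\bar{k}' = d'k - dk'
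\]
After reducing the residues, all coefficients are small.

Suppose that $(\bar{k},\bar{k}') \leq (k,k')$ obeys the conditions. By
\eqref{eq:period}, the trees $\bar{t} = T(u,\bar{k})$ and
$\bar{t}' = T'(u',\bar{k}')$ agree with $t$ and $t'$ up to depth $\Delta$.
So the symbols at the positions in $U$ are unchanged, and so are the
subtrees at the frontier positions which are not recurrent. At a recurrent
one $q$ we have $(k-\bar{k},k'-\bar{k}') = j(d,d')$ for some $j \geq 0$. If
$j = 0$, nothing has changed. Otherwise $\bar{k},\bar{k}' \geq B$, and
\eqref{eq:walk} gives
$(\bar{t}|_q,\bar{t}'|_q) = (t|_{qp^j},t'|_{qp^j})$. As
$\bar{k} - c \geq MK$, we can follow the cycle for $M$ further edges, so
$t|_{qp^j}$ has height at least $M$. Hence this pair is in $\rho$ by
Lemma~\ref{lem:basic}(iv). We conclude $(\bar{t},\bar{t}') \in \rho$. \qed
\end{proof}

\begin{theorem}
\label{thm:upper}
Solvability of orbit systems is in $\SP$, and DHP unifiability is in $\SE$.
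\end{theorem}

\begin{proof}
Given an orbit system, we guess values for the counters and a table for each
side of each constraint, all with polynomially many bits. Using
Lemma~\ref{lem:conp} and $v^+ = T(v^+,0)$, we check universally that the
tables are sound and that $(T(u,k),T'(u',k')) \in \rho$ for every
constraint. If the checks succeed, the system is solved, by
Lemma~\ref{lem:table}(i). If it is solvable, some guess succeeds, by
Lemmata~\ref{lem:table}(ii) and~\ref{lem:small}. The second claim follows by
running the algorithm of Lemma~\ref{lem:reduction} first. \qed
\end{proof}

\section{Lower Bound}
\label{sec:lower}

In this section there is one sort, and the signature consists of the unary
symbols $\m{0}$, $\m{1}$ and the binary symbols $\m{f}$, $\m{p}$. All bound
variables in our equations have base type. Given a unifier, we may
instantiate each of its free variables by a constant function whose value is
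a fixed variable of base type. This does not increase the depth. Regarding
that variable as a nullary symbol and bound variables as names, we can
therefore treat all values as first-order trees. We first prove
$\SP$-hardness of an orbit problem and then make it succinct.

\begin{definition}
A \emph{network} consists of finitely many names, called \emph{wires}, and
of \emph{gates} of four kinds. Each gate is a set of rules, written with
arrows:
\begin{align*}
\text{\emph{step}:}\quad & a \to b &
\text{\emph{push}:}\quad & a \to \m{0}(b),\ \ a' \to \m{1}(b) \\
\text{\emph{fork}:}\quad & a \to \m{f}(b,b') &
\text{\emph{pop}:}\quad & \m{0}(a) \to b,\ \ \m{1}(a) \to b'
\end{align*}
Here $a$, $a'$ are the \emph{input slots} and $b$, $b'$ the \emph{output
slots}. Every slot is filled by a wire, and every wire fills at most one
input slot and at most one output slot in the whole network.
\end{definition}

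By Lemma~\ref{lem:separated}, the rules of a network generate a partial
isomorphism $\phi$. An \emph{instance} consists of a network in which no
fork has its input among its outputs, a \emph{start wire} $u$ which fills no
output slot, and a set of \emph{allowed} wires. A number $k$ is \emph{good}
if $\phi^k(u)$ is defined and contains only allowed wires.

A \emph{line of delay $d$} from $a$ to $b$ is a network without forks in
which $a$ fills no output slot, $b$ fills no input slot, and
$\phi^d(a) = b$. At the times in between, the only leaf is neither $a$ nor
$b$. A single wire is a line of delay $0$.

\begin{lemma}
\label{lem:line}
A line of delay $d$ can be computed from $d$, given in binary, in
logarithmic space.
\end{lemma}

\begin{proof}
To a line of delay $d$ from $a_1$ to $b_1$ we add the gates
\[
a \to \m{0}(a_1),\ \ a' \to \m{1}(a_1) \qquad\qquad
\m{0}(b_1) \to a',\ \ \m{1}(b_1) \to b
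\]
The orbit of $a$ traverses the old line twice, so this is a line of delay
$2(d+2)$ from $a$ to $b$. Starting from delay $0$, we obtain delay
$2^{j+2} - 4$ after $j$ rounds. Four step gates raise it to $2^{j+2}$. We
concatenate such lines and at most three further step gates. \qed
\end{proof}

\begin{lemma}
\label{lem:network}
Deciding whether an instance has a good number is $\SP$-hard under logspace
reductions.
\end{lemma}

\begin{proof}
Let $\Phi(p_0,\dots,p_{l-1},\vec{q})$ be as in (F1). We adapt the usual
reduction to subset sum. Take one octal digit for each variable and each
clause, and let $B$ be $8$ to the number of digits. Each literal gets a
number with a $1$ in the digit of its variable and in the digits of the
clauses containing it. Each clause gets two numbers with a $1$ in its digit.
Finally, we add $2^jB$ to the number of the positive literal $p_j$. Call
these numbers $c_1,\dots,c_r$. Let $c$ have $1$ in every variable digit and
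$3$ in every clause digit. No carries occur below $B$. So for $i < 2^l$, the
number $c + iB$ is a subset sum if and only if the assignment given by the
bits of $i$ has a satisfying extension.

The network has three disjoint parts. The first has, for $1 \leq j \leq r$,
a fork $u_{j-1} \to \m{f}(a_j,a_j')$, a line of delay $c_j$ from $a_j'$ to
$b_j$, and a push gate $a_j \to \m{0}(u_j)$, $b_j \to \m{1}(u_j)$. It ends
with the push gate $u_r \to \m{0}(s)$, $s \to \m{1}(s)$. A leaf $u_{j-1}$
produces a leaf $u_j$ after $2$ steps and another one after $2 + c_j$ steps.
Hence $\phi^k(u_0)$ is always defined, and it contains $u_r$ if and only if
$k - 2r$ is a subset sum.

The second part is a clock. It has a line of delay $2r + c - 1$ from $v_0$
to $v$, a push gate $v \to \m{0}(o)$, $v' \to \m{1}(o)$, and a line of delay
$B - 1$ from $o$ to $v'$. The tree $\phi^k(v_0)$ is always defined, and its
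only leaf is $o$ if and only if $k \in 2r + c + B\mathbb{N}$.

The third part is a line of delay $2r + c + (2^l-1)B$ which starts at $w_0$.
The tree $\phi^k(w_0)$ is defined if and only if $k$ is at most this delay.

We join the parts by $u \to \m{f}(u',u'')$, $u' \to \m{f}(u_0,v_0)$ and
$u'' \to w_0$. The allowed wires are $o$, the wires of the third part, and
those of the first part except $u_r$. The good numbers are exactly the
numbers $2 + 2r + c + iB$ such that $i < 2^l$ and $c + iB$ is not a subset
sum. All arithmetic above can be done in logarithmic space. \qed
\end{proof}

\begin{lemma}
\label{lem:list}
Extend the network of an instance by a new wire $e$ and the fork
$e \to \m{f}(u,e)$. For a tree $Y$, the equation $\phi(L) = \m{f}(Y,L)$ has
a solution $L$ if and only if $Y = \phi^k(u)$ for some $k$. Given $L$, one
can choose $k$ at most the height of $L$.
\end{lemma}

\begin{proof}
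Let $L_0 = e$ and $L_{k+1} = \m{f}(\phi^k(u),L_k)$. Then
$\phi(L_k) = L_{k+1}$ whenever $\phi^k(u)$ is defined. For the converse we
use induction on $L$. If $(L,\m{f}(Y,L))$ is a rule, it is the new fork, and
$Y = u$. Otherwise it splits. Then $L = \m{f}(Y',L')$ with $\phi(Y') = Y$
and $\phi(L') = \m{f}(Y',L')$, and the induction hypothesis applies to $L'$.
\qed
\end{proof}

Next we express exponentially large networks with only two names $x$ and
$y$. For a word $w \in \{\m{0},\m{1}\}^m$, let $wx$ be the tree
$w_1(\cdots w_m(x) \cdots)$. A partial injection $F$ on $\{\m{0},\m{1}\}^m$
gives the partial isomorphism $\hat{F}$ with the rules $wx \to F(w)x$. Let
$\kappa$ consist of one gate of each kind, with its five input slots
represented by distinct trees $wx$ with $|w| = 3$, and likewise its six
output slots. For a bit $b$ with complement $\bar{b}$, put
\[
\alpha = \gen{x \to \m{0}x} \qquad\qquad
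\pi_b = \gen{bx \to x,\ \ \bar{b}x \to \m{0}y,\ \ y \to \m{1}y}
\]

\begin{definition}
The \emph{basic} partial isomorphisms are $\pi_{\m{0}}$, $\pi_{\m{1}}$,
$\alpha^y$, their inverses, $\kappa^y$, and $\hat{G}^y$ for all permutations
$G$ of $\{\m{0},\m{1}\}^3$. A \emph{program} is a sequence
$\rho_1,\dots,\rho_s$ in which each member is given as basic or as the
composition of two earlier members. If $x$ is the only name in the rules of
$g$, the program \emph{realizes} $g$ if $g^y$ is one of its members.
\end{definition}

Each basic partial isomorphism has at most nine rules, whose left sides and
whose right sides are separated. Note that $(g'g)^y = g'^yg^y$. The next
lemma is the general form of Example~\ref{exa:double}. We omit the binder
prefix $x,y$ of all terms.

\begin{lemma}
\label{lem:program}
Given a program and finitely many requirements $\rho_i(s) = t$ with DHPs $s$
and $t$, one can compute in polynomial time equations between DHPs whose
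unifiers, restricted to the variables of the requirements, are exactly the
substitutions which satisfy the requirements.
\end{lemma}

\begin{proof}
We treat the members from last to first. Let $\rho_i(s_j) = t_j$, for
$1 \leq j \leq m$, be the requirements for $\rho_i$. If $m = 0$, we skip
$\rho_i$. Otherwise we take fresh variables $I$, $O$, $Z$ and output
\[
I(x,y) \approx \m{p}(s_1,\m{p}(\dots,s_m)) \qquad\qquad
O(x,y) \approx \m{p}(t_1,\m{p}(\dots,t_m))
\]
By Lemma~\ref{lem:basic}(ii), no rule of $\rho_i$ contains $\m{p}$. So the
$m$ requirements are now equivalent to $\rho_i(I(x,y)) = O(x,y)$. If
$\rho_i = \rho_j\rho_k$, we replace this by the requirements
$\rho_k(I(x,y)) = Z(x,y)$ and $\rho_j(Z(x,y)) = O(x,y)$. If $\rho_i$ is
basic with left sides $\vec{a}$ and right sides $\vec{b}$, we output
$I(x,y) \approx Z(\vec{a})$ and $O(x,y) \approx Z(\vec{b})$, which is
equivalent by Lemma~\ref{lem:separated}. Each member creates at most two
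requirements, of constant size. \qed
\end{proof}

Let $x$ be the only name in the rules of $g$. Substituting $wx$ for $x$ in
these rules, for all $w \in \{\m{0},\m{1}\}^j$, generates a partial
isomorphism $g^{(j)}$ which consists of $2^j$ disjoint copies of $g$.

\begin{lemma}
\label{lem:lift}
A program which realizes $g$ can be extended by $O(j)$ members to one which
realizes $g^{(j)}$.
\end{lemma}

\begin{proof}
Since $g^{(j+1)} = (g^{(j)})^{(1)}$, it suffices to show
\[
(g^{(1)})^y =
(\pi_{\m{1}}^{-1}g^y\pi_{\m{1}})(\pi_{\m{0}}^{-1}g^y\pi_{\m{0}})
\]
View the domain of $\pi_b$ as the trees over the three names $\m{0}x$,
$\m{1}x$ and $y$. The map $\pi_b$ turns $bx$ into $x$, and the other two
into $\m{0}y$ and $\m{1}y$. No rule of $g$ contains $y$, so $g^y$ treats the
latter trees like nullary symbols. Hence $\pi_b^{-1}g^y\pi_b$ is the copy of
$g$ for $bx$, extended by the identity on the other two names. By
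Lemma~\ref{lem:basic}(i), the composition is generated by the rules of both
copies and $(y,y)$. \qed
\end{proof}

By Lemma~\ref{lem:lift}, a program can reach any bit of a long word above
$x$. Reversible computation then yields the following result, which is
proved in Appendix~\ref{app:qbf}.

\begin{lemma}
\label{lem:qbf}
Given a QBF which defines the graph of a partial injection $F$ on
$\{\m{0},\m{1}\}^m$, a program which realizes $\hat{F}$ can be computed in
polynomial time.
\end{lemma}

\begin{lemma}
\label{lem:succinct}
Suppose that a transducer with polynomial work space maps words $\omega$ to
instances. From $\omega$ one can compute in polynomial time equations
between DHPs which are unifiable if and only if the instance has a good
number. The depth of every unifier is at least the least good number.
\end{lemma}

\begin{proof}
Add the fork of Lemma~\ref{lem:list}. The output of the transducer has at
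most exponential length. So for some $j$ polynomial in $|\omega|$, we can
number the gates by words of length $j$ and the wires by words of length
$j+3$. We represent the wire $w$ by the tree $wx$. This embeds the trees
over the wires, and it turns the partial isomorphism of the network into one
with the single name $x$, which we again call $\phi$.

The slots of $\kappa^{(j)}$ are also given by words of length $j+3$. We
identify gate number $w$ with the gate of the same kind in the copy of
$\kappa$ for $w$. Let $F_1$ send each wire to the input slot which it fills,
if any. Let $F_2$ send each output slot in use to the wire which fills it.
Then $\phi = \hat{F}_2\,\kappa^{(j)}\hat{F}_1$. Let $F_3$ be the identity on
the allowed wires.

The graphs of the $F_i$ are decidable in space polynomial in $|\omega|$, by
running the transducer without storing its output. By (F2) and
Lemmata~\ref{lem:lift} and~\ref{lem:qbf}, we obtain in polynomial time a
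program which realizes $\phi$ and $\hat{F}_3$. We apply
Lemma~\ref{lem:program} to the requirements
\[
\phi^y(L(x,y)) = \m{f}(Y(x,y),L(x,y)) \qquad\qquad
\hat{F}_3^y(Y(x,y)) = Y(x,y)
\]
The proof of Lemma~\ref{lem:list} applies unchanged to $\phi^y$, and both
claims follow. \qed
\end{proof}

\begin{theorem}
\label{thm:lower}
DHP unifiability is $\SE$-complete under polynomial-time many-one
reductions. Hardness holds for second-order problems over one sort and the
signature $\{\m{0},\m{1},\m{f},\m{p}\}$, in which each term has two bound
variables, free variables have at most nine arguments, and all leaves of
these arguments are bound variables.
\end{theorem}

\begin{proof}
Membership is Theorem~\ref{thm:upper}. Padding a language in $\SE$ to a
suitable exponential length gives a language in $\SP$. The logspace
reduction of Lemma~\ref{lem:network}, applied to the padded word, needs
space polynomial in the length of the original word. So
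Lemma~\ref{lem:succinct} applies. The equations produced by
Lemma~\ref{lem:program} have the stated form. \qed
\end{proof}

These problems satisfy all conditions of FCU except the global restriction.
We also obtain matching bounds on the depth of unifiers.

\begin{corollary}
Every unifiable set of equations between DHPs of size $n$ has a unifier of
depth at most $2^{2^{\mathrm{poly}(n)}}$. For every $m$ there is a unifiable
set of size $\mathrm{poly}(m)$ all of whose unifiers have depth at least
$2^{2^m}$.
\end{corollary}

\begin{proof}
The orbit systems of Lemma~\ref{lem:reduction} have exponential size. By
Lemma~\ref{lem:small}, doubly exponential counters suffice. By
Lemma~\ref{lem:basic}(iv), the trees $D_X(k_X)$ then have doubly exponential
height, and Lemmata~\ref{lem:simp}(i) and~\ref{lem:translate} give the first
claim. For the second, apply Lemma~\ref{lem:succinct} to the transducer
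which maps $1^m$ to a line of delay $2^{2^m}$ whose last wire is the only
allowed one. \qed
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Unifiability of DHPs is $\SE$-complete, and the complexity is the same at
order two as at arbitrary order. Deterministic matching therefore suffices,
in the form given by Definition~\ref{def:dhp}, to make unification
decidable, but no complete test can run in polynomial time. The proof also
locates the cost. The quantifier alternation comes from variables which
occur below themselves, and the exponential comes from applying one argument
list to tuples of other variables.

Two restrictions remain to be classified. The first is a bound on the number
of occurrences of free variables. By Lemmata~\ref{lem:network}
and~\ref{lem:list}, three occurrences already give $\SP$-hardness: take the
equation $H(\vec{b}) \approx \m{f}(Y(\vec{w}),H(\vec{a}))$ with all wires
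bound, where $\vec{a}$ and $\vec{b}$ are the sides of the rules and
$\vec{w}$ are the allowed wires. We do not know whether every fixed number
of occurrences gives a problem in $\SP$. The second restriction is to unary
function symbols, where neither forks nor tuples are available.

\appendix

\section{Proof of Lemma~\ref{lem:translate}}
\label{app:translate}

We curry all types. For each function type $\sigma \to \tau$ we use a binary
symbol $@_{\sigma,\tau}$ and a binder $\lambda_{\sigma,\tau}$, and we omit
the subscripts. Function symbols, and the variables which a unifier leaves
free, are nullary symbols. The other variables are names. Terms are encoded
by
\[
\ulcorner x_1,\dots,x_k.h(s_1,\dots,s_m) \urcorner =
\lambda x_1 \dots \lambda x_k.
@(\cdots @(h,\ulcorner s_1 \urcorner) \cdots,\ulcorner s_m \urcorner)
\]
and stems are encoded in the same way. The encoding is injective.
Substituting $\vec{w}.h(\vec{t},\vec{w}{\uparrow})$ for $y$ turns
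$y(\vec{r})$ into $h(\vec{t},\vec{r}\,')$, where $\vec{r}\,'$ are the
instances of $\vec{r}$. On encodings, this replaces the leaf $y$ by the
stem.

\begin{proof}[of Lemma~\ref{lem:translate}]
Each free variable $F$ of $E$ becomes an unknown, which stands for the body
of its value, with fixed parameters $\vec{y}$. We traverse the encodings of
the terms in $E$, keeping the binders named and stopping at subterms headed
by a free variable. To each node we assign an atom.
\begin{itemize}
\item
A subterm $F(\vec{s})$ gets the atom $\sigma(F)$, where $\sigma$ maps $y_i$
to the encoded stem of $s_i$. By Definition~\ref{def:dhp}, the stems exist
and are separated. So $\sigma$ is a partial isomorphism by
Lemma~\ref{lem:separated}. Its domain consists of the trees over $\vec{y}$.
\item
Any other leaf is its own atom.
\item
An inner node with constructor $C$, whose children have the atoms $\vec{e}$,
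gets a new unknown $X$ with the definition $X \approx C[\vec{e}]$. Its atom
is $\iota(X)$, where $\iota$ is the identity on the trees over the bound
variables of $E$.
\end{itemize}
Each equation of $E$ becomes a link between the atoms of its two roots. If
the unknowns $F$ are assigned the encoded bodies of a substitution $\theta$,
then the definitions force each root atom to be the encoding of the
corresponding instance under $\theta$. So the links hold if and only if
$\theta$ is a unifier.

It remains to turn an arbitrary solution into one which consists of
encodings. The \emph{kind} of a node is its type together with the
information whether it is a binder. An index takes its type from its binder.
Each argument place of $@$ and $\lambda$ demands one kind. The first place
of $@_{\sigma,\tau}$ demands a node of type $\sigma \to \tau$ which is not a
binder. Every other place demands a node of the evident type which is a
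binder if and only if that type is a function type. The root of the value of
$F$ must have the result sort of $F$. The encodings of terms are exactly the
scoped trees which meet all demands.

For each kind we fix a default tree. It is a fresh variable regarded as a
nullary symbol, below vacuous binders if the kind requires them. To
\emph{repair} a tree, replace every topmost subtree which does not have the
demanded kind by the default of that kind. A parameter and the stem which
replaces it have the same kind, and stems meet all demands. Hence repair
commutes with each $\sigma$. The nodes of $E$ above its free variables also
meet all demands, and binding a name does not change its kind. So repairing
the values of the unknowns $F$ has the effect of repairing both sides of
every equation, and equal sides remain equal. The repaired values encode a
unifier. Defaults contain no $@$, so its depth is at most $H$. \qed
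\end{proof}

\section{Proof of Lemma~\ref{lem:qbf}}
\label{app:qbf}

We regard a word of length $l \geq 3$ above $x$ as a register. The partial
isomorphism $(\alpha^{-1}\alpha)^{(l)}$ is the identity on the trees in
which every $x$ carries such a register. Following it by $\hat{G}^{(j)}$,
where $j + 3 \leq l$, applies the permutation $G$ to three adjacent bits of
every register. This includes swaps of adjacent bits. By
Lemma~\ref{lem:lift}, we can thus realize $\hat{\Pi}$ by a program of length
polynomial in $l$, for every permutation $\Pi$ of $\{\m{0},\m{1}\}^l$ which
involves only three bits. Composing such members composes the permutations.
We combine them by Bennett's method of computing, copying and uncomputing
\cite{B73}.

\begin{proof}[of Lemma~\ref{lem:qbf}]
Consider a QBF built from variables, $\neg$, $\wedge$ and $\forall$, with
distinct bound variables, whose free variables are register bits. Give each
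subformula $Q$ a result bit $r_Q$. Give each subformula $\forall v\,Q'$ a
bit for $v$ and a scratch bit $s$. The \emph{private} bits of $Q$ are all
bits introduced for $Q$ and its subformulas, except $r_Q$.

We construct permutations $\Pi_Q$ with the following property. If the
private bits of $Q$ are zero, then $\Pi_Q$ adds the truth value of $Q$ to
$r_Q$ modulo $2$ and changes nothing else. We write $a \mathrel{{\oplus}{=}} b$
for such an addition and list operations in the order of execution. For a
variable $v$ we take $r_Q \mathrel{{\oplus}{=}} v$. The other cases are
\begin{align*}
Q = \neg Q'\colon\quad &
\Pi_{Q'};\ r_Q \mathrel{{\oplus}{=}} \neg r_{Q'};\ \Pi_{Q'} \\
Q = Q' \wedge Q''\colon\quad &
\Pi_{Q'};\ \Pi_{Q''};\ r_Q \mathrel{{\oplus}{=}} r_{Q'} \wedge r_{Q''};\
\Pi_{Q'};\ \Pi_{Q''} \\
Q = \forall v\,Q'\colon\quad &
\Gamma;\ v \mathrel{{\oplus}{=}} 1;\ \Pi_{Q'};\
r_Q \mathrel{{\oplus}{=}} s \wedge r_{Q'};\ \Pi_{Q'};\
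v \mathrel{{\oplus}{=}} 1;\ \Gamma
\end{align*}
where $\Gamma$ is
$\Pi_{Q'};\ s \mathrel{{\oplus}{=}} r_{Q'};\ \Pi_{Q'}$. The property follows
by induction. Each case composes a constant number of earlier members and
operations on three bits, so the program has polynomial length. In the same
way as $\Gamma$, we can then add the truth value of the whole formula to any
bit which it does not use.

Let $\Phi$ define the graph of $F$. We use a register $w\,w'\,b\,\m{0}\cdots\m{0}$
of length $m + k$, where $|w| = |w'| = m$ and the trailing zeros are the
bits needed above. Let $\Pi$ perform, in this order,
\begin{align*}
b &\mathrel{{\oplus}{=}} \neg\exists v\,\Phi(w,v) \\
w_i' &\mathrel{{\oplus}{=}} \exists v\,(\Phi(w,v) \wedge v_i)
\quad\text{for $1 \leq i \leq m$} \\
w_i &\mathrel{{\oplus}{=}} \exists v\,(\Phi(v,w') \wedge v_i)
\quad\text{for $1 \leq i \leq m$}
\end{align*}
and finally swap $w$ and $w'$. If $F(w)$ is defined, then
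$\Pi(w\m{0}^k) = F(w)\m{0}^k$, by injectivity of $F$. Otherwise the bit $b$
of $\Pi(w\m{0}^k)$ is $\m{1}$. The map $\alpha^k$ inserts $\m{0}^k$ above
every $x$, and $\alpha^{-k}$ is defined exactly when it can remove this word
again. Therefore $\hat{F} = \alpha^{-k}\,\hat{\Pi}\,\alpha^k$. \qed
\end{proof}

\end{document}
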